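\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Failure of Gersho's equidistortion conjecture]{Gersho's equidistortion conjecture fails for every continuous density in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60E99, 52C20; Secondary 94A29}
\keywords{Quantization error, Gersho's conjecture, optimal sets, Voronoi partition, rigidity.}

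\begin{abstract}
Let $\mu$ be a probability measure on the Euclidean plane with a density $h$ and a finite moment of some order greater than $2$, and let $\alpha_n$ be an $n$-optimal set for $\mu$ of order $2$. Gersho's conjecture, as stated by Graf, Luschgy and Pag\`es and by Zhu, predicts that every Voronoi cell of $\alpha_n$ contributes $(1+o(1))\frac1n e_{n,2}^2(\mu)$ to the error. We disprove this. There is an absolute constant $\delta>0$ with the following property: if $h$ is continuous and positive on a disc and $\log h$ is not harmonic there, then for all large $n$ the disc contains two adjacent points of $\alpha_n$ whose contributions differ by a factor greater than $1+\delta$. Hence the conjecture fails for every continuous density, and for the normal distribution it fails in every disc. The main step is to show that an infinite, locally optimal planar set whose cells all have the same inertia is a triangular lattice.
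\end{abstract}

\maketitle

\section{Introduction}

Quantization is the approximation of a probability measure by measures with finite support. It originates in signal processing \cite{GN}, and its mathematical theory is developed in \cite{GL}. Let $\R^q$ carry the Euclidean norm. The $n$th quantization error of order $r>0$ of a probability measure $\mu$ is given by
\[
e_{n,r}^r(\mu):=\inf\Big\{\int d(x,\alpha)^r\,d\mu(x):\ \alpha\subset\R^q,\ 1\le\#\alpha\le n\Big\}.
\]
A minimizing set is called $n$-optimal, and $\alpha_n$ always denotes an arbitrary such set. The points of a discrete set $\alpha$ are called \emph{sites}. We write $V_a$ for the Voronoi cell of a site $a$, and call two sites \emph{adjacent} if their cells share a facet. The \emph{inertia} of a cell and its extreme values are
\[
I_a(\alpha,\mu):=\int_{V_a}|x-a|^r\,d\mu,\quad
\underline J(\alpha,\mu):=\min_{a}I_a(\alpha,\mu),\quad
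\overline J(\alpha,\mu):=\max_{a}I_a(\alpha,\mu).
\]

Gersho's conjecture \cite{Ger}, in the formulation of Graf, Luschgy and Pag\`es \cite{GLP}, concerns absolutely continuous measures. It says that the bounded cells of $\alpha_n$ have asymptotically the same inertia and, after normalization, the shape of one fixed polytope. The first part is the equidistortion relation
\begin{equation}\label{gersho}
I_a(\alpha_n,\mu)\sim\frac1n\,e^r_{n,r}(\mu)\qquad\text{for every choice of }a\in\alpha_n .
\end{equation}

Fort and Pag\`es \cite{FP} proved \eqref{gersho} for some families of densities on the line. In higher dimensions only a weak version has been available, in which the two sides agree up to bounded factors. It was obtained for a large class of densities in \cite{GLP}, and by Zhu for Ahlfors-David measures \cite{Zhu1} and for doubling measures on Moran sets \cite{Zhu2}.

In the plane there is good evidence for \eqref{gersho}. Fejes T\'oth \cite{FT} showed that regular hexagons are asymptotically optimal, and Gruber \cite{Gr1,Gr2} showed that all but $o(n)$ cells are nearly regular hexagons. Non-hexagonal cells on closed surfaces are studied in \cite{TCL}. Their mere presence does not contradict \eqref{gersho}, because a pentagon or a heptagon of suitable area has the same inertia as a hexagon.

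From now on $r=2$, $d\mu=h\,dx$, and $\mu$ has a finite moment of some order greater than $2$. We recall from \cite[Theorems 6.2 and 7.5]{GL} that
\begin{equation}\label{zador}
\lim_n n^{2/q}e_{n,2}^2(\mu)\in(0,\infty),\qquad
\frac1n\sum_{a\in\alpha_n}\delta_a\to\frac{h^{q/(q+2)}\,dx}{\int h^{q/(q+2)}}\quad\text{weakly}.
\end{equation}
Our main result is that \eqref{gersho} is false in the plane, even far from the boundary of the support and from the tails.

\begin{theorem}\label{mthm}
There is an absolute constant $\delta>0$ with the following property. Let $q=2$, and let $B$ be an open disc on which $h$ is continuous and positive and $\log h$ is not harmonic. Then for all large $n$ there are adjacent sites $a,b\in\alpha_n\cap B$ with
\[
I_a(\alpha_n,\mu)>(1+\delta)\,I_b(\alpha_n,\mu).
\]
\end{theorem}

\begin{corollary}\label{cor}
Every continuous density $h$ on $\R^2$ admits such a disc. In particular,
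$\liminf_n\overline J(\alpha_n,\mu)/\underline J(\alpha_n,\mu)\ge1+\delta$.
\end{corollary}

For a nondegenerate normal distribution every disc qualifies. Conditioning it on a disc gives an Ahlfors-David measure, so the bounded factors in \cite{GLP} and \cite{Zhu1} cannot be replaced by $1+o(1)$.

Theorem \ref{mthm} follows from a statement about infinite sets. A set $\alpha\subset\R^q$ is \emph{Delone} if its separation $s(\alpha):=\inf_{a\ne b}|a-b|$ is positive and its covering radius $R(\alpha):=\sup_xd(x,\alpha)$ is finite. A Delone set is a \emph{ground state} if
\[
\int\big(d(x,\beta)^2-d(x,\alpha)^2\big)\,dx\ge0
\]
whenever $\beta$ arises from $\alpha$ by replacing finitely many sites with at most as many points. We write $I_a$ for inertia with respect to Lebesgue measure.

\begin{theorem}\label{rigid}
A planar ground state in which all $I_a$ are equal is an equilateral triangular lattice.
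\end{theorem}

If the shape part of the conjecture is included, a much simpler argument refutes it in every dimension $q\ge2$.

\begin{theorem}\label{shape}
Let $q\ge2$ and let $h$ be continuous on $\R^q$. There is an open ball $B\subset\{h>0\}$ such that, for no polytope $P$ and no subsequence, do both of the following hold uniformly over $a\in\alpha_n\cap B$: relation \eqref{gersho}, and convergence to zero of the Hausdorff distance from $V_a$, rescaled to unit volume, to the nearest congruent copy of $P$.
\end{theorem}

\begin{remark}
These results concern the cell-by-cell form of the conjecture, for $r=2$. They do not decide whether Zador's constant is attained by a space-filling polytope when $q\ge3$, a question which also bears Gersho's name; see \cite{AI,LX} for recent work. The constant $\delta$ comes from compactness and is not explicit.
\end{remark}

The condition on $\log h$ is due to Gersho \cite[Section IX]{Ger}, who observed that a smoothly deformed triangular lattice can be asymptotically optimal only when $\log h$ is harmonic. For other densities defects must occur, and our task is to show that no defect, however complicated, is compatible with equal inertia. The proof has two parts.

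First, near the lattice each site has two degrees of freedom and must satisfy three equations. We use this to show that a nearly regular sector is exactly regular far from its boundary. An inequality for convex polygons then spreads exact regularity until it stops at a straight lattice row, which we call a wall.

Secondly, a sliding argument and a count of the defects produce a parallel lattice on the other side of a wall. Shearing one lattice into the other then lowers the error, which is impossible.

\section{Preliminary lemmas}

The letters $c,C$ denote positive constants. Convergence of sets means locally uniform convergence of their distance functions. The first lemma is a variant of estimates in \cite{GLP,Gr2}.

\begin{lemma}\label{compact}
{\rm(a)} In a ground state every site is the centroid of its cell, and $s(\alpha)\ge c_qR(\alpha)$.

{\rm(b)} Let $h$ be continuous and positive on an open ball $B$, and let $K\subset B$ be compact. Near $K$, the separation and covering radius of $\alpha_n$ are of order $n^{-1/q}$. If $x_n\in K$, every subsequence of $n^{1/q}(\alpha_n-x_n)$ has a further subsequence converging to a ground state.
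\end{lemma}

\begin{proof}
Moving a site to the centroid of its cell lowers the error unless it is already there. Hence deleting $a$ costs at most $\mu(V_a)|a-b|^2$, for any other site $b$. Inserting a point $x$ with $d(x,\alpha)\ge\rho$ gains at least $\frac12\rho^2\mu(B(x,\rho/4))$. By optimality,
\begin{equation}\label{swap}
\tfrac12\rho^2\mu(B(x,\rho/4))\le\mu(V_a)|a-b|^2 .
\end{equation}
For Lebesgue measure this gives (a).

For (b), take a ball $B'$ with $K\subset B'\Subset B$. By \eqref{zador} it contains at least $cn$ sites. By counting mass and volume, one of them has $\mu(V_a)\le C/n$ and has another site within $Cn^{-1/q}$. So \eqref{swap} gives $d(x,\alpha_n)\le Cn^{-1/q}$ on $B'$. Consequently $\mu(V_a)\le C/n$ for all $a$ near $K$. Some $x\in B'$ has $d(x,\alpha_n)\ge cn^{-1/q}$, and \eqref{swap} now gives the separation. Since $h$ is continuous, a strict improvement of a limit set would also improve $\alpha_n$ for large $n$.
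\end{proof}

Until the proof of Theorem \ref{shape} we take $q=2$. Let $\Lambda:=\mathbb Z(2,0)+\mathbb Z(1,\sqrt3)$, let $\cN$ be the set of its six shortest vectors, and let $H$ be the cell of $0$. A \emph{row} is the set of lattice points on a lattice line parallel to a vector of $\cN$. The area and inertia of $H$ are
\[
A=2\sqrt3,\qquad I_0=\tfrac{10}{9}\sqrt3,\qquad\text{and we set}\quad\lambda:=2I_0/A=\tfrac{10}9 .
\]
Let $\cG$ be the class of ground states with $I_a=I_0$ for all $a$. By Lemma \ref{compact}(a), its members are Delone with absolute constants, and $\cG$ is compact.

The next lemma is Fejes T\'oth's inequality with a remainder; compare \cite{BPT,Gr1}.

\begin{lemma}\label{ft}
There is $\kappa>0$ such that, for every convex polygon $V$ with $k$ vertices (repetitions allowed) and every interior point $a$,
\[
X:=\int_V|x-a|^2dx-\lambda|V|+I_0+\kappa(k-6)\ge0 .
\]
If $X\le c$, then $k=6$ and the vertices are within $C\sqrt X$ of those of a rotated copy of $H$ centered at $a$.
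\end{lemma}

\begin{proof}
Cut $V$ into $k$ triangles with apex $a$, apex angles $u_i$, legs $\rho_i,\rho_{i+1}$ and areas $A_i$. Put $f(u):=\sin u/(2+\cos u)$. The integral of $|x-a|^2-\lambda$ over a nondegenerate triangle equals
\[
-\tfrac34\lambda^2f(u_i)+\frac{(A_i-\frac32\lambda f(u_i))^2}{3f(u_i)}+\frac{A_i}6(\rho_i-\rho_{i+1})^2 .
\]
Since $f''(u)=2\sin u(\cos u-1)/(2+\cos u)^3<0$ on $(0,\pi)$, the function $f$ lies below its tangent at $\pi/3$ by at least $c(u-\pi/3)^2$. Sum over $i$, using $\sum u_i=2\pi$ and $\frac92\lambda^2f(\frac\pi3)=I_0$. With $\kappa:=\frac34\lambda^2\big(f(\frac\pi3)-\frac\pi3f'(\frac\pi3)\big)$, we find that $X$ dominates $c\sum(u_i-\frac\pi3)^2$ plus the sum of the squares above. Both claims follow, because $\frac32\lambda f(\frac\pi3)=A/6$.
\end{proof}

For a Delone set we fix a Delaunay triangulation, and let $X_a$ be the value of $X$ for $V_a$, with $k$ the degree of $a$. We also define
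\[
\eps(a):=\min_{O\in SO(2)}\ \sup_{|x|\le2}\big|d(a+x,\alpha)-d(x,O\Lambda)\big|,
\]
which is continuous under convergence of sets. Fix a sufficiently small absolute $\eps_0>0$. A site is \emph{regular} if $\eps(a)\le\eps_0$, and is a \emph{defect} otherwise. A region without defects is \emph{clean}.

In a ground state, a regular site $a$ belongs to exactly six Delaunay triangles, and its neighbors are within $\eps(a)$ of $a+O\cN$. Indeed, the open discs $B(x,d(x,\Lambda))$, $|x|\le2$, cover the six closed circumdiscs at $0$ except for their lattice points, and separation excludes a second site near those points. Conversely, if the six neighboring cells are also close to regular hexagons, then the seven cells cover $B(a,2)$. In that case $\eps(a)$ is comparable to the largest deviation from $2$ of a side length of the six triangles. Since neighbors are reflections of $a$ in the sides of $V_a$, Lemma \ref{ft} gives, when $R(\alpha)\asymp1$,
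\begin{equation}\label{epsX}
\eps(a)^2\le C\sum_{|b-a|\le3}X_b .
\end{equation}

\begin{lemma}\label{linear}
Let $\alpha$ be a ground state, and let $Q$ be a square of side $L\ge10R(\alpha)$ containing $N$ sites. If $\alpha\in\cG$, or if $NA=|Q|$, then $\sum_{a\in Q}\eps(a)^2\le CL$.
\end{lemma}

\begin{proof}
In both cases $R(\alpha)\asymp1$. Take a triangular lattice with cell area $|Q|/N$, and replace the sites in $Q$ by those of its points whose cells lie in $Q$. This gives
\[
\sum_{a\in Q}I_a\le \frac{I_0|Q|^2}{A^2N}+CL .
\]
In both cases it follows that $\sum_{a\in Q}I_a$ and $NI_0$ are at most $I_0|Q|/A+CL$. The areas of the cells sum to $|Q|+O(L)$, and by planarity the degrees sum to at most $6N+CL$. Thus $\sum_{a\in Q}X_a\le CL$, and \eqref{epsX} applies.
\end{proof}

Given $\alpha\in\cG$, call $x\in\Lambda$ \emph{perfect} if it is a site with cell $x+H$. We use the same word for congruent copies of $\Lambda$. The next lemma involves no smallness assumption.

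\begin{lemma}\label{kink}
If three consecutive lattice neighbors of a lattice point are perfect, then that point is perfect.
\end{lemma}

\begin{proof}
All lattice neighbors of a perfect point are sites. So the point and five of its neighbors are sites, and its cell has three full sides of the regular hexagon. Place the point at the origin with these three sides below it, and stretch the horizontal coordinate by $\sqrt3$. The upper half $K$ of the cell is then a convex subset of
\[
T:=\{(x,y):y\ge0,\ |x|\le2-y\}
\]
containing the base of $T$. Put $K_0:=T\cap\{y\le1\}$. The centroid and inertia conditions say that $x$, $y$ and $x^2+3y^2$ have the same integrals over $K$ and $K_0$. We must show that $K=K_0$.

Suppose not. Then $U:=K\cap\{y\ge1\}$ has positive area. Write its base as $[x_0-w,x_0+w]=[-1+b,1-a]$. By symmetry assume $x_0\ge0$. The set $K_0\setminus K$ consists of a right part $S_+$ and a left part $S_-$. The lengths of their horizontal sections are convex functions of $y$, bounded by $ay$ and $by$ respectively.

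\emph{Bounds for $U$.} Put $\theta:=|U|/w$. The lines from $(\pm2,0)$ through $(x_0\pm w,1)$ enclose $U$, so $\theta\le w/(2-w)$. Also
\[
|U|\le\int_Uy=\int_{S_+\cup S_-}y\le\frac{a+b}3=\frac23(1-w).
\]
These two bounds give $\theta\le\frac49$, and hence $w\ge\frac{2\theta}{1+\theta}\ge\frac{18}{13}\theta$. Writing $\langle\cdot\rangle$ for means over $U$, we have
\begin{equation}\label{means}
\langle y-1\rangle\le\frac\theta3,\quad\langle(y-1)^2\rangle\le\frac{\theta^2}6,\quad
\langle(x-x_0)^2\rangle\le\frac{w^2}3,\quad\langle x-x_0+y-1\rangle\le\frac w3 .
\end{equation}
To see this, note that $U$ is the region under a concave graph over its base. The first two bounds are Favard's inequality: a nonnegative concave function with mean $\theta/2$ has $k$th moment at most $\theta^k/(k+1)$. The third holds for every concave density on an interval of length $2w$. The fourth holds because $x-x_0+y-1$ has range $[-w,w]$ on $U$, and the centroid of a planar convex body lies in the middle third of every supporting strip.

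Let $s>0$ be the slope of a supporting line of $K$ at $(x_0-w,1)$. Then $|U|\le2sw^2$, and $S_-$ contains a triangle of area $sb^2/2$ on which $y$ has mean at least $\frac23$. Thus $sb^2/3\le\int_Uy\le\frac83sw^2$, and $x_0\le b/2\le\frac32w$.

\emph{A separating function.} Put
\[
\nu:=\tfrac23x_0=\tfrac{b-a}3,\qquad p:=\tfrac{a+b+\nu^2}3,\qquad\Phi:=x^2+3y^2-(4-p)y-\nu x .
\]
By \eqref{means},
\[
\langle\Phi\rangle\le\Big[\frac{w^2}3+\frac49x_0w+\frac{x_0^2}3+p-1\Big]+\Big(2+p-\frac43x_0\Big)\frac\theta3+\frac{\theta^2}2 .
\]
The square bracket equals $\frac13((1-a)^2-1)-\frac29x_0w+\frac4{27}x_0^2-\frac23w$, which is at most $-\frac a3-\frac23w$. Also $p-\frac43x_0\le\frac23a$. Hence
\[
\langle\Phi\rangle\le-\tfrac23w+\tfrac23\theta+\tfrac12\theta^2\le\big(-\tfrac{12}{13}+\tfrac89\big)\theta<0 .
\]

If $S_+$ has positive area, write its centroid as $(1-z+t,1-t)$, where $t\ge0$. Here $z$ is the mean of $2-x-y$ over $S_+$. The distribution of this function has a convex density on $[0,a]$ which vanishes at $a$, so $z\le a/3$. At the centroid,
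\[
\Phi=-2z+(t-z)^2+3t^2+p-\nu+\nu z-(p+\nu)t .
\]
This decreases in $z\in[0,a/3]$. Setting $z=a/3$ and minimizing over $t$ gives the lower bound
\[
\frac{\nu^2}{12}\Big(1-\frac{a+b}3-\frac{\nu^2}{12}\Big)\ge0 .
\]
Since $\Phi$ is convex, $\int_{S_+}\Phi\ge0$. Exchanging $a$ and $b$ gives $\int_{S_-}\Phi\ge0$. Therefore $\int_K\Phi<\int_{K_0}\Phi$, a contradiction.
\end{proof}

We turn to the equations which hold in clean regions. For $y:\Lambda\to\R^2$ write $D_vy(x):=y(x+v)-y(x)$ and $Dy:=(D_vy)_{v\in\cN}$. Functions on $\Lambda$ are extended affinely to its triangles. Let $\mathsf I$ and $\mathsf X$ be the inertia and the quantity $X$ of a nearly regular hexagonal cell, regarded as smooth functions of the six neighbor vectors. Moving one site does not change the total area of the cells. So the centroid and inertia conditions at the site $y(x)$ read
\begin{equation}\label{E}
\sum_{v\in\cN}D_{-v}\big[\partial_v\mathsf X(Dy)\big]=0,\qquad\mathsf I(Dy)=I_0 .
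\end{equation}
With $y=\mathrm{id}+u$, we separate the linear terms:
\[
\cA u+\sum_vD_{-v}N_v(Du)=0,\qquad\cB u+N_0(Du)=0 .
\]
Here $N_0$ and $N_v$ vanish to second order at $0$. The entries of the $2\times2$ matrix $\cA$ and of the row $\cB$ are homogeneous polynomials in the commuting operators $D_v$, of degree $2$ and $1$ respectively. Eliminating $u$ by Cramer's rule gives
\begin{equation}\label{cramer}
(\det\cA)\,N_0(Du)=\cB\,(\adj\cA)\sum_vD_{-v}N_v(Du).
\end{equation}

On a clean convex region, with a boundary layer of width $10$ removed, simple connectivity provides a \emph{developing map} $\phi$. It is continuous, preserves orientation, and sends each Delaunay triangle affinely onto a triangle of $\Lambda$. If $\alpha\in\cG$, its local inverses solve \eqref{E}.

\begin{lemma}\label{interior}
There is $\beta>0$ with the following property. Let $\alpha\in\cG$, let $B(x,\rho)$ be clean with $\rho\ge100$, and put $\eta^2:=\rho^{-2}\sum_{a\in B(x,\rho)}\eps(a)^2$. Then for some rotation $O$ and all $z,z'\in B(x,\rho/100)$,
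\[
|\nabla\phi(z)-O|\le C\eta,\qquad|\nabla\phi(z)-\nabla\phi(z')|\le C\eta\Big(\frac{1+|z-z'|}\rho\Big)^\beta .
\]
\end{lemma}

\begin{proof}
For bounded $\rho$ this is immediate. Assume first that on $B(x,\rho/3)$ the gradient $\nabla\phi$ is within a small absolute $\eps_1$ of one rotation. Then $y=\phi^{-1}$ exists on $B(\phi(x),\rho/4)$. By the rigidity theorem of \cite{FJM}, on a disc the $L^2$ distance from $\nabla y$ to some constant rotation is at most $C\|d(\nabla y,SO(2))\|_{L^2}$. So after a rotation, $\sum|Du|^2\le C\eta^2\rho^2$ and $|Du|\le C\eps_1$.

By Lemma \ref{ft} and Korn's inequality, the Hessian of $\mathsf X$ at the regular hexagon satisfies $\sum\mathsf X''(Dw,Dw)\ge c\sum|Dw|^2$ for finitely supported $w$. Each difference $w=D_pu$, $p\in\cN$, solves a linear system in divergence form whose coefficients are within $C\eps_1$ of $\mathsf X''$, so this system is coercive too. Test it with $\vartheta^2(w-\bar w)$, where $\vartheta$ is a cutoff and $\bar w$ is constant. For concentric discs with $s\ge C$ we obtain
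\[
\sum_{B_s}|Dw|^2\le Cs^{-2}\sum_{B_{2s}\setminus B_s}|w-\bar w|^2 .
\]
Poincar\'e's inequality on the annulus then gives $\sum_{B_s}|Dw|^2\le(1-c)\sum_{B_{2s}}|Dw|^2$. Iterating, and using $\bar w=0$ at the largest scale, we get $\sum_{B_s}|Dw|^2\le C\eta^2(s/\rho)^{2\beta}$. Morrey's lemma yields the assertion with absolute constants.

Finally, the assertion for $\rho/2$, applied at the points of $B(x,\rho/3)$, shows that $\nabla\phi$ is within $C\eps_0\le\eps_1$ of one rotation there. So induction on the scale removes the extra assumption.
\end{proof}

By Lemma \ref{linear} we have $\eta\le C\rho^{-1/2}$. Let $\Omega$ be a clean convex set whose diameter is at most $100$ times its inradius. Summing along segments to its incenter, we obtain
\begin{equation}\label{orient}
|\nabla\phi(z)-\nabla\phi(z')|\le Cs^{-1/2}\qquad\text{if }d(z,\Omega^c),\,d(z',\Omega^c)\ge s\ge100 .
\end{equation}

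The last three lemmas of this section use the fact that \eqref{E} is overdetermined.

\begin{lemma}\label{determine}
Suppose that $u=y-\mathrm{id}$ is sufficiently small at all the points involved.

{\rm(a)} If \eqref{E} holds at $x$, then $|u|$ at one neighbor of $x$ is at most $C$ times the maximum of $|u|$ over $x$ and its other five neighbors.

{\rm(b)} Suppose that \eqref{E} holds at adjacent points $x,x'$. Then $|u|$ at their three neighbors strictly on one side of the line $xx'$ is at most $C$ times the maximum of $|u|$ over $x$, $x'$ and their other five neighbors.
\end{lemma}

\begin{proof}
It suffices to show that the linearization in the unknown values is injective. Take $x=0$, and move only the neighbors $2n_\pm=(\pm1,\sqrt3)$, with velocities $w_\pm$. Let $\tau_\pm$ be unit vectors orthogonal to $n_\pm$. At the point $n_\pm+s\tau_\pm$, $|s|\le1/\sqrt3$, the side of $H$ moves outward with speed $\frac12(n_\pm-s\tau_\pm)\cdot w_\pm$. The linearized conditions are therefore
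\[
\sum_\pm n_\pm\cdot w_\pm=0,\qquad\sum_\pm\Big((n_\pm\cdot w_\pm)n_\pm-\tfrac19(\tau_\pm\cdot w_\pm)\tau_\pm\Big)=0 .
\]
Their solutions are $w_-=t(5,\sqrt3)$, $w_+=t(5,-\sqrt3)$. If one vanishes, so does the other, which proves (a). In (b), the velocity of the common neighbor is parallel to both vectors. It therefore vanishes, and so do the other two.
\end{proof}

\begin{lemma}\label{short}
Let $u:\Lambda\to\R^2$ satisfy $\cA u=0$ and $\cB u=0$. Suppose that \eqref{cramer} holds with $N_0,N_v$ replaced by their quadratic parts. Then $u$ is a polynomial.
\end{lemma}

\begin{proof}
Let a Delaunay edge $e$ at $a$ have unit direction $n_e$ and length $2\sqrt{m_e}$. Let $p_e,p_e'$ be $\sqrt3$ times the cotangents of its two opposite angles. Let $\ell_e$ be the length of the dual side of $V_a$, and $g_e$ the mean of $|x-a|^2$ on that side. Then
\[
9g_e=m_e(9+p_e^2-p_ep_e'+p_e'^2).
\]
By the divergence theorem, \eqref{E} is equivalent to
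\begin{equation}\label{edge}
\sum_{e\ni a}\ell_e(9g_e-10)\,n_e=0,\qquad\sum_{e\ni a}m_e(p_e+p_e')\,9g_e=120 .
\end{equation}
Let $\xi_e$ be the first variation of $m_e$ at $\Lambda$. The first variation of $9g_e$ is $\frac23(11\xi_e+\sum\xi_{e'})$, where $e'$ runs over the four other sides of the two triangles at $e$. The first variation of $I_a$ is a positive multiple of $\sum_{e\ni a}\xi_e$.

\emph{Step 1: exponential solutions.} Suppose that $\chi(x)U$ solves the linear system, where $\chi(x)=e^{\omega\cdot x}$ is nonconstant on $\Lambda$, $\omega\in\mathbb C^2$ and $0\ne U\in\mathbb C^2$. Choose $v_1,v_2,v_3\in\cN$ with sum zero. For cyclic $(i,j,k)$ put
\begin{gather*}
\theta_i=\tfrac12\omega\cdot v_i,\quad s_i=\sinh\theta_i,\quad c_i=\cosh\theta_i,\quad t_i=\sinh(\theta_j-\theta_k),\\
d_i=s_js_k,\quad U_i=v_i\cdot U,\quad\xi_i=s_iU_i,\quad\Sigma=s_1^2+s_2^2+s_3^2 .
\end{gather*}
At most one $s_i$ vanishes, so $\xi\ne0$. Let $\Gamma$ be the symmetric matrix with $\Gamma_{ii}=2$ and $\Gamma_{ij}=2c_k$, and let $G=(9+\Gamma)\xi$. With bilinear dot products, the linear system is
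\[
s_1G_1=s_2G_2=s_3G_3,\qquad c\cdot\xi=0 .
\]
Hence $G=\psi d$ for a scalar $\psi$. Also $d\cdot\xi=0$, because $\sum U_i=0$. The addition formulas give
\begin{gather*}
\Gamma c=6c-4d,\qquad c\cdot d=-\Sigma/2,\qquad c_1c_2c_3=1+\Sigma/2,\\
\det(z-\Gamma)=z(z^2-6z-4\Sigma).
\end{gather*}
In particular $c\cdot G=15\,c\cdot\xi-4\,d\cdot\xi=0$, so $\psi\Sigma=0$.

Suppose that $\psi\ne0$. Then $\Sigma=0$, and $\Gamma^2d=\frac14\Gamma^2(6-\Gamma)c=0$ by Cayley-Hamilton. It follows that $\xi=\psi(d/9-\Gamma d/81)$ and $d\cdot\Gamma d=-6\,d\cdot d$. Thus $0=d\cdot\xi=\frac5{27}\psi\,d\cdot d$. The first two elementary symmetric functions of the $s_i^2$ vanish. So does the third, since $\prod(1+s_i^2)=1$. Hence all $s_i=0$, which is excluded.

So $\psi=0$, and $-9$ is an eigenvalue of $\Gamma$. This gives $\Sigma=\frac{135}4$ and $2c_1c_2c_3=\frac{143}4$. At most one $t_i$ vanishes, since otherwise $\chi^3=1$ and $\Sigma\le0$. The equations $\sum U_i=\sum c_is_iU_i=0$ give $U_i=c_it_i$, up to a common factor. As $\sum s_it_i=0$, we get
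\[
0=G_i=s_it_i(11c_i-2c_jc_k).
\]
Thus for each $i$, either $t_i=0$ or $s_i^2\in\{0,\frac94\}$. Since $\Sigma>\frac{27}4$, exactly one $t_i$ vanishes, and then $s_j^2=s_k^2=\frac94$. Up to a rotation of $\Lambda$,
\begin{equation}\label{mode}
\chi(x)=\zeta^{x_1},\qquad\zeta>1,\quad\zeta+\zeta^{-1}=11,\qquad U\in\mathbb C\,(0,1).
\end{equation}

\emph{Step 2: reduction to one mode.} The $2\times2$ minors of the $3\times2$ system $(\cA,\cB)$ annihilate $u$. By Step 1, their common zeros are among the constant character and the six characters \eqref{mode}. By the Nullstellensatz, $u=\sum_\chi\chi P_\chi$, where the sum is over these seven characters and the $P_\chi$ are polynomials.

Suppose that $P_\chi\ne0$ for the character in \eqref{mode}. Its leading part is a scalar polynomial times $(0,1)$. Among products of two of the seven characters, $\chi^2$ arises only as $\chi\cdot\chi$. Taking the leading coefficient of $\chi^2$, we see that the pure mode \eqref{mode} satisfies the quadratic form of \eqref{cramer}.

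At $\chi^2$ the linear system has rank two, and \eqref{cramer} is precisely the condition for lying in its range. Hence, for some $U'$, the map $x+t\chi(x)(0,1)+t^2\chi(x)^2U'$ solves \eqref{E} up to $O(t^3)$ at each point. Reflection in the horizontal axis replaces $t$ by $-t$, so by averaging we may take $U'$ horizontal.

\emph{Step 3: the second-order equations have no solution.} Put $\tau=t\zeta^{x_1}$. Rescale $t$ so that the relative displacement of the columns with abscissae $x_1\pm\frac12$ is $(b\tau^2,\sqrt3\,\tau)$, for a constant $b$. For each edge, evaluate $\tau$ at its midpoint. Computing cotangents as quotients of scalar and vector products, we find modulo $t^3$:
\[
\begin{array}{lll}
\text{horizontal:}&m=1+(11b+\frac{39}4)\tau^2,&p,p'=1\pm3\tau-(6+11b)\tau^2,\\[3pt]
\text{ascending:}&m=1+\frac32\tau+(\frac34+\frac b2)\tau^2,&p,p'=1-(2+z)\tau+(1+z+z^2+bz^2)\tau^2 .
\end{array}
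\]
In the second line $z=\zeta^{\pm1}$. For descending edges replace $\tau$ by $-\tau$. Using $\zeta^2+\zeta^{-2}=119$, we see that $9g$ has no linear term, and that the coefficients of $\tau^2$ are
\[
\begin{array}{l|cc}
&9g&m(p+p')\\ \hline
\text{horizontal}&88b+225/2&15/2\\
\text{oblique}&124b+261&120b+111
\end{array}
\]
The origin has one horizontal edge at each of $x_1=\pm1$, and two oblique edges at each of $x_1=\pm\frac12$. The horizontal component of the first equation in \eqref{edge} becomes
\[
11(88b+\tfrac{225}2)+(124b+261)=0,\qquad\text{so}\quad b=-\tfrac{999}{728}.
\]
The second equation becomes
\[
10\big[119\cdot\tfrac{15}2+22(120b+111)\big]+2\big[119(88b+\tfrac{225}2)+22(124b+261)\big]=0,
\]
so $b=-\frac{5967}{4400}$. These values differ. Hence only the constant character occurs in $u$.
\end{proof}

\begin{lemma}\label{long}
Let $\Omega\ni0$ be a convex open set, and let $L_j\to\infty$, $\eta_j\to0$. Suppose that, for each compact $K\subset\Omega$ and all large $j$, the map $\mathrm{id}+u_j$ solves \eqref{E} on $L_jK$. Suppose also that $\eta_j^{-1}\nabla u_j(L_j\,\cdot)\to\nabla u$ locally uniformly, where $u\in C^1(\Omega)$ and $\nabla u(0)$ is symmetric. Then $\nabla u$ is symmetric and has affine entries.
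\end{lemma}

\begin{proof}
Let $I_0W(F)$ be the inertia of a cell of $F\Lambda$; this is the continuum energy considered in \cite{CGI}. On affine maps, $\mathsf X/I_0$ equals $\widetilde W:=W-2\det+1$. Near the identity, direct integration gives
\[
W(\operatorname{diag}(p,s))=\tfrac1{20}\big(12p^3s+9ps^3-p^5/s\big).
\]
Let $E=\big(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\big)$ and $\sigma=a-ib$. Rotation by $60^\circ$ multiplies $\sigma$ by a primitive cube root of unity. So the formula above implies
\[
W(\mathrm{Id}+E)=1-\tfrac45|\sigma|^2+\operatorname{Re}(\gamma\sigma^3)+O(|\sigma|^4)
\]
for some constant $\gamma$. As $W$ is homogeneous of degree four, up to terms of order four
\[
\widetilde W((1+t)\mathrm{Id}+E)=4t^2+\tfrac65|\sigma|^2+4t^3-\tfrac85t|\sigma|^2+\operatorname{Re}(\gamma\sigma^3).
\]
Also, $\widetilde W$ is invariant under rotations and has a critical point at $\mathrm{Id}$. Hence, when $D_v$ is replaced by $v\cdot\nabla$, the operators $\cA/I_0$ and $\cB/I_0$ become
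\[
\cA_0=-\big(\tfrac35\Delta+2\nabla\dv\big),\qquad\cB_0=2\dv .
\]

Divide \eqref{E} by $\eta_j$, rescale, and sum by parts against test functions. In the limit $\cA_0u=0$ and $\cB_0u=0$. So $u$ is harmonic and divergence free. Its curl is therefore constant, hence zero. Thus $\nabla u=E$ with $\sigma$ holomorphic.

Now treat \eqref{cramer} in the same way, dividing by $\eta_j^2$. Every term on either side carries exactly four differences. Since $\det\cA_0=\frac35\cdot\frac{13}5\Delta^2$ and $\dv\adj\cA_0=-\frac35\Delta\dv$, the limit is
\[
\tfrac{13}5\Delta^2Q_0=2\Delta\dv\dv Q .
\]
Here $Q_0=-\frac45|\sigma|^2$, and $Q$ is the quadratic part of $D\widetilde W(\mathrm{Id}+E)$. The skew part of $Q$ does not contribute. Its symmetric part is $-\frac45|\sigma|^2\,\mathrm{Id}$ plus a matrix whose entries are real parts of multiples of $\sigma^2$, hence harmonic. As $\frac{13}5\ne2$, we conclude that $0=\Delta^2|\sigma|^2=16|\sigma''|^2$.
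\end{proof}

\section{A characterization of the ground states with equal inertia}

In this section $\alpha\in\cG$, and $Z$ is its set of defects. A \emph{wall} is a row of a congruent copy of $\Lambda$ with two properties:
\begin{itemize}
\item all points of that copy strictly on one side of the row, the \emph{perfect side}, are perfect;
\item of any two adjacent points of the row, at least one has $\eps\ge\eps_0$.
\end{itemize}

\begin{lemma}\label{sector}
Suppose that an open sector $S$ with opening in $[160^\circ,180^\circ]$ is clean. Then either $\alpha$ is congruent to $\Lambda$, or it has a wall whose perfect side contains a translate of $S$.
\end{lemma}

\begin{proof}
Let $S$ have apex $0$ and unit axis $\bn$, and put $F(t):=\sup\{\eps(a):a\in S+t\bn\}$. By Lemmas \ref{linear} and \ref{interior}, $F(t)\le Ct^{-1/2}$.

\emph{Step 1: there is $M>1$ such that $F(t)\le MF(t+1)$ for all large $t$.} Let $a\in S+t\bn$. After a rigid motion, the sites near $a$ are $y(x)=x+u(x)$, where $a=y(0)$ and $u$ is small on a disc of large fixed radius. We can choose the motion so that $|u|\le CF(t+1)$ on the part of $S+5\bn$ in this disc.

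Apply Lemma \ref{determine}(a), or (b) for the middle one of the three points. It bounds $|u(x)|$ by $C\max_{x+\Sigma}|u|$, where $\Sigma$ is a finite set of nonzero vectors in a closed sector of opening $120^\circ$. The axis of this sector can be any of the twelve directions parallel or orthogonal to a row. Choosing it within $15^\circ$ of $\bn$, we have $\Sigma\subset S+c\bn$. Thus a bound on $S+s\bn$ gives one on $S+(s-c)\bn$, in a slightly smaller disc. After boundedly many steps, $|u|\le CF(t+1)$ on $B(0,3)$, so $\eps(a)\le CF(t+1)$.

\emph{Step 2: $F(t)=0$ for some $t$.} Suppose not. Fix a large absolute $\Theta$, and let $t_j$ be the least nonnegative integer with $F(t_j)\le(\Theta M)^{-j}$. Put $\eta_j:=F(t_j)$ and $L_j:=t_j-t_{j-1}$. By Step 1, for large $j$,
\[
\eta_{j+1}\le\eta_j/\Theta,\qquad\eta_{j-1}\le\Theta M^2\eta_j,\qquad L_j\ge1 .
\]
The decay of $F$ shows that $t_j$ grows at most exponentially. So there is $K$ such that $L_{j+1}\le KL_j$ along a subsequence. Choose $a_j\in S+t_j\bn$ with $\eps(a_j)\ge\eta_j/2$. Then
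\begin{equation}\label{blow}
\eps\le\Theta M^2\eta_j\ \text{ on }a_j-L_j\bn+S,\qquad
\eps\le\eta_j/\Theta\ \text{ on }a_j+KL_j\bn+S .
\end{equation}
Move $a_j$ to the origin, and write the inverse developing map as $\mathrm{id}+u_j$ with $u_j(0)=0$. We rotate so that $\nabla u_j$ is small and symmetric on one triangle at $0$. Passing to a subsequence, the rotated sectors converge; we still call the limit $S$.

If $L_j$ is bounded, Step 1 gives $u_j=O(\eta_j)$ on every fixed disc. A subsequence of $u_j/\eta_j$ then converges on $\Lambda$ to some $u$. Dividing \eqref{E} by $\eta_j$ and \eqref{cramer} by $\eta_j^2$, we see that Lemma \ref{short} applies to $u$.

If $L_j\to\infty$, then by Lemma \ref{interior} and \eqref{blow} a subsequence of $\eta_j^{-1}\nabla u_j(L_j\,\cdot)$ converges locally uniformly on $S-\bn$ to a continuous gradient $\nabla u$. Lemma \ref{long} applies to it.

In either case the limiting edge strains, $v\cdot D_vu$ or $v\cdot(\nabla u)v$ for $v\in\cN$, are polynomials. By \eqref{blow} they are bounded on a sector, so they are constant. But their maximum modulus is at least $c$ at the origin and at most $C/\Theta$ far along the axis, with absolute $c,C$. This is impossible for large $\Theta$.

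\emph{Step 3: spreading.} After a rigid motion of $\alpha$, and after replacing $S$ by a translate, all points of $\Lambda\cap S$ are perfect. By Lemma \ref{kink}, a point that is not perfect has a neighbor that is not perfect in one of any three consecutive lattice directions. If three such directions point strictly into $S$, iteration leads into $S$. So in that case $\alpha=\Lambda$.

Otherwise we may assume that $(\pm1,\sqrt3)$ are the only such directions, so $S$ lies in an upper half-plane. Suppose that a row meeting $\Lambda\cap S$ contains a point that is not perfect, say to the right of $S$. Then the right side of $S$ has inclination strictly between $0^\circ$ and $60^\circ$. Iterate using the steps $(-2,0)$ and $(\pm1,\sqrt3)$. The points obtained stay to the right of $S$, but each step brings them a fixed distance closer to the line through that side. This is impossible.

Hence all sufficiently high rows are perfect. If $\alpha\ne\Lambda$, consider the highest row that is not entirely perfect. Its points are sites, and by Lemma \ref{kink} none of them is perfect. If two adjacent ones were regular, Lemma \ref{determine}(b) would make them perfect. So this row is a wall.
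\end{proof}

Next we show that the defects cannot be sparse.

\begin{lemma}\label{dense}
There is $c_1>0$ such that, if a defect $z$ lies on the boundary of a clean open disc of radius $\rho$, then $\#(Z\cap B(z,\rho))\ge c_1\rho$.
\end{lemma}

\begin{proof}
The \emph{edge directions} at a point are those of a Delaunay triangle containing it. We claim the following for all large $L$. If $B(x,L)$ is clean and has a defect $z$ on its boundary, then the tangent at $z$ is within $2^\circ$ of an edge direction at $x$.

Indeed, center counterexamples at $z$ and let $L\to\infty$. A limit in $\cG$ has a clean half-plane and is not a lattice. By Lemma \ref{sector}, it is perfect deep inside that half-plane, with rows parallel to the boundary. Apply \eqref{orient} to $x$ and to a point of the radius at a large fixed distance from $z$. This gives a contradiction and proves the claim.

Fix such an $L$, so large that \eqref{orient} with $s=L$ bounds changes of direction by $1^\circ$. The lemma is trivial for $\rho\le100L$. For larger $\rho$, let $z=0$ and let the disc be $B=B((0,\rho),\rho)$. Apply the claim to $B((0,L),L)$. It shows that, at distance at least $L$ inside $B$, one edge direction is within $3^\circ$ of the horizontal.

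Let $T$ be the triangle with vertices $0$ and $\frac\rho{10}(\pm\sqrt3,1)$. For $|s|\le\rho/100$, lower $T+(s,t)$ from $t=\rho/10$ until its distance from $Z$ first equals $L$. This happens before $t=-\rho/100$, when the triangle contains $z$. Until then its top side stays at distance more than $\rho/20$ inside $B$. The open $L$-neighborhood of the stopped triangle is clean and convex. By \eqref{orient}, all edge directions on the triangle are within $10^\circ$ of multiples of $60^\circ$.

The slanted sides have inclination $\pm30^\circ$. By the claim, the distance to $Z$ is not attained in their relative interiors. It is not attained on the top side either, so it is attained at the lowest vertex. Thus for every $s$ there is a defect in $B(0,\rho)$ whose abscissa is within $L$ of $s$. This gives at least $\rho/(100L)$ defects.
\end{proof}

\begin{lemma}\label{fault}
No $\alpha\in\cG$ has two horizontal walls, one with its perfect side below and the other with its perfect side above.
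\end{lemma}

\begin{proof}
Suppose that it does, and let $M$ be a large integer. Choose $p$ in the lower lattice and $p'$ in the upper one, at heights $\mp\sqrt3M/2+O(1)$, with $p'-p=M(1,\sqrt3)+O(1)$. The parallelogram
\[
\Pi:=\{p+(2s,0)+t(p'-p):\ -\tfrac12\le s<M^2-\tfrac12,\ 0<t<1\}
\]
contains $N=M^3+O(M^2)$ sites. Choose integers $M_k=M+O(1)$, $0\le k<M^2$, which change value at most once and satisfy $\sum_k(M_k-1)=N$. Form $\beta$ by replacing the sites in $\Pi$ with the points
\[
p+(2k,0)+\frac i{M_k}(p'-p),\qquad 0\le k<M^2,\quad0<i<M_k .
\]
This set is Delone with constants independent of $M$.

Consider the sites of $\beta$ within a large fixed distance of $\Pi$. There are $O(M)$ of them near the slanted sides or near the jump of $M_k$, and these have $X=O(1)$. The other $O(M^3)$ have neighbor vectors within $O(1/M)$ of $\cN$. They have $X=O(M^{-2})$, because $\mathsf X$ is smooth and has its minimum $0$ at $\cN$. So $\sum X=O(M)$ for $\beta$. For $\alpha$, a wall and \eqref{epsX} give $\sum X\ge cM^2$ over the same region.

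Choose the two triangulations to agree away from $\Pi$. The two sums then involve the same number of sites and the same total area. By Euler's formula they also involve the same total degree. Hence $\beta$ has smaller total inertia for large $M$, although $\alpha$ is a ground state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
After scaling, the set belongs to $\cG$. Suppose that it is not congruent to $\Lambda$. If it has no defects, Lemma \ref{sector} gives a wall. Otherwise Lemma \ref{linear} gives arbitrarily large clean discs, which we enlarge until they touch a defect. Centering at that defect, passing to a limit and applying Lemma \ref{sector}, we again get a member of $\cG$ with a wall. So we may assume that $\alpha$ has a wall on the horizontal axis, with its perfect side below.

Put $\eta:=c_1/300$. We claim that there is $T_0\ge0$ such that, for every $T>T_0$, some $s\in\R$ satisfies
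\[
\#\{z\in Z:\ |z_1-s|<t,\ T_0<z_2<T\}\le\eta t\qquad\text{for all }0<t\le T .
\]
If not, then for every $T_0$ there is a $T$ for which each $s$ is the center of an interval violating this bound. Cover $[-R,R]$ by such intervals, with multiplicity at most two. Then $[-R-T,R+T]\times(T_0,T)$ contains at least $\eta R/2$ defects, for every $R$. Starting again from $T$, we get arbitrarily many disjoint strips with this property. For large $R$ this contradicts Lemma \ref{linear}.

Translate by $(-s,0)$, let $T\to\infty$, and pass to a limit, still called $\alpha$. The wall persists. Every defect of the limit is a limit of defects, so
\begin{equation}\label{few}
\#\{z\in Z:\ |z_1|<t,\ z_2>T_0\}\le\eta t\qquad\text{for all }t>0 .
\end{equation}

Let $x=(0,T_0+t)$ with $t>0$, and put $\rho:=d(x,Z)$, which is positive by \eqref{few}. We show that $\rho>t/1.01$. We may assume that $\rho<\infty$; let $z$ be a nearest defect. Apply Lemma \ref{dense} to the disc of radius $\rho/100$ inside $B(x,\rho)$ that is tangent at $z$. If $z_2\ge T_0+\rho/100$, it yields at least $c_1\rho/100>2\eta\rho$ defects in $(-2\rho,2\rho)\times(T_0,\infty)$, contrary to \eqref{few}. So $T_0+t-\rho\le z_2<T_0+\rho/100$, as required.

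The discs $B((0,T_0+t),t/1.01)$ therefore fill a clean sector of opening $2\arcsin(1/1.01)>160^\circ$. Lemma \ref{sector} gives a second wall, whose perfect side contains a translate of this sector. That wall is horizontal, since otherwise parts of the first wall would lie arbitrarily deep in its perfect side. This contradicts Lemma \ref{fault}.
\end{proof}

\section{Proofs of Theorems \ref{mthm} and \ref{shape}}

\begin{lemma}\label{gap}
There is an absolute $\delta>0$ with the following property. If a planar ground state satisfies $I_b\le(1+\delta)I_{b'}$ for all adjacent $b,b'$, and is scaled so that $I_a=I_0$ at a site $a$, then $\eps(a)<\eps_0/2$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\delta\to0$ and $a=0$. By Lemma \ref{compact}(a), a subsequence converges to a ground state. Sites adjacent in the limit are limits of adjacent sites, so the limit belongs to $\cG$. It has $\eps(0)\ge\eps_0/2$, contrary to Theorem \ref{rigid}.
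\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
Take $\delta$ from Lemma \ref{gap}. Suppose that, along a subsequence, $I_a(\alpha_n,\mu)\le(1+\delta)I_b(\alpha_n,\mu)$ for all adjacent $a,b\in\alpha_n\cap B$. Fix a disc $B'\Subset B$.

Since $h$ is continuous, all limits in Lemma \ref{compact}(b) satisfy the hypothesis of Lemma \ref{gap}. So for large $n$, every site near $B'$ is surrounded by six nearly equilateral Delaunay triangles, with sides of order $n^{-1/2}$. Let $\phi_n:B'\to\R^2=\mathbb C$ be a developing map which sends these triangles to triangles of $n^{-1/2}\Lambda$. The maps $\phi_n$ are uniformly Lipschitz. After translating them and taking a subsequence, they converge uniformly to some $\phi$.

The ratio $|\bar\partial\phi_n|/|\partial\phi_n|$ depends only on the shape of a triangle. It is at most $C\eps(a)$ for any vertex $a$ and any rescaling of the configuration. Fix a large $L$, and apply Lemma \ref{compact}(b) and the second case of Lemma \ref{linear}. The mean of $|\bar\partial\phi_n|^2$ over squares of side $Ln^{-1/2}$ in $B'$ is then at most $C/L+o(1)$, uniformly in the square. As $L$ is arbitrary, $\bar\partial\phi_n\to0$ in $L^2$, and $\phi$ is holomorphic.

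The measure $\det\nabla\phi_n\,dx$ gives mass $A/(2n)$ to each triangle, and there are two triangles per site. By \eqref{zador} and the weak continuity of Jacobians,
\[
|\phi'|^2=\frac{A\,h^{1/2}}{\int h^{1/2}}\qquad\text{on }B' .
\]
Thus $\log h$ is harmonic on $B'$. As $B'$ is arbitrary, it is harmonic on $B$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\log h$ is harmonic throughout $\{h>0\}$. Then $h$ has the local sub-mean-value property there, and it has this property trivially at its zeros. So $h$ is subharmonic on $\R^2$, and $h(x)\le(\pi R^2)^{-1}$ for every $x$ and $R$. This forces $h=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
For $q=2$ use Corollary \ref{cor}. Let $q\ge3$, and suppose that both properties hold on a ball $B\subset\{h>0\}$ along a subsequence. Let $\mathcal T$ be the class of Delone sets whose cells are all congruent to $P$ and whose sites are their centroids. By \eqref{zador} and Lemma \ref{compact}, there is a constant multiple $w$ of $h^{1/(q+2)}$ with the following property: for every ball $B'\Subset B$, all limits of $n^{1/q}w(a_n)(\alpha_n-a_n)$ with $a_n\in\alpha_n\cap B'$ belong to $\mathcal T$.

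Voronoi tilings are facet-to-facet, and there are only finitely many ways to attach one copy of $P$ to another along a full facet. Hence the set $\mathcal D$ of distances occurring in members of $\mathcal T$ is locally finite.

Fix a radius much larger than $\operatorname{diam}P$, and consider the rescaled patch of that radius around each site in $B'$. Its points can be moved by $o(1)$, uniformly, so that all mutual distances lie in $\mathcal D$. By local finiteness, for large $n$ the corrected distance between two sites does not depend on the patch. So the corrected patches of nearby sites agree on their overlap up to a unique isometry, and these isometries are compatible on triples of nearby sites. Since $B'$ is simply connected, the patches glue together. After scaling by $n^{-1/q}$, we obtain a map of the sites into $\R^q$ which, on the patch around $a$, is within $o(n^{-1/q})$ of a similarity of ratio $w(a)$.

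Average these similarities with a partition of unity at scale $n^{-1/q}$. After a reflection if necessary, this gives maps $\phi_n$ with $d(\nabla\phi_n,w\,SO(q))\to0$ locally uniformly. A limit $\phi$ satisfies $\|\nabla\phi\|_{\rm op}\le w$ and $\det\nabla\phi=w^q$, so $\nabla\phi\in w\,SO(q)$ almost everywhere. By Liouville's theorem for Lipschitz maps (see \cite[Chapter 5]{IM}), $\phi$ is a M\"obius transformation. Hence on $B$ the function $1/w$ is constant or is a multiple of $|x-x_0|^2$.

Suppose that this held on every ball in a component of $\{h>0\}$. Then $1/w$ would be a single such polynomial on the whole component. Since $h$ vanishes on the boundary of the component, that boundary is empty. So the polynomial has no zero in $\R^q$, and $h$ is constant, which is impossible.
\end{proof}

\end{document}
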